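\documentclass[onecolumn,aps,prb,amsfonts,amssymb]{revtex4}
\usepackage{amsmath}

\begin{document}

\title{Exact Amplitudes of the Parity Oscillations of the R\'enyi Entropies\\
in the Anisotropic Spin-1/2 Heisenberg Chain}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The R\'enyi entropies of a block of $l$ sites in the critical spin-1/2 XXZ chain contain a term that alternates with $l$. Its decay exponent is fixed by the Luttinger parameter, but its amplitude has been known only at the free-fermion point. We derive this amplitude in closed form at zero magnetic field, for every anisotropy $-1<\Delta<1$ and every R\'enyi index, with periodic and open boundary conditions. At $\Delta=1$ we obtain the amplitude together with its logarithmic factor. The derivation combines Luttinger-liquid theory and the corner transfer matrix with a reflection relation that follows from the quantum-group symmetry of the lattice. It also gives the full flux dependence of the prefactor of the charged moments. The formula reproduces the free-fermion results, Lukyanov's correlation amplitude and the exact umklapp coupling. It agrees to better than one percent with estimates from the exactly known purities at $\Delta=1/2$.
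\end{abstract}

\maketitle

\section{INTRODUCTION}

Block entanglement is a standard probe of criticality in quantum spin chains.\cite{cft} Take the ground state of a chain with an even number $L$ of sites, and let $\rho_A$ be the reduced density matrix of the first $l$ sites. The R\'enyi entropies are
\begin{equation}
S_\alpha(L,l)=\frac{1}{1-\alpha}\ln\mathrm{Tr}\,\rho_A^\alpha ,
\end{equation}
and $\alpha\to1$ gives the von Neumann entropy. For a Luttinger liquid, conformal field theory (CFT) gives the leading term
\begin{equation}
S_\alpha^{CFT}=\frac{n_c}{12}\Big(1+\frac1\alpha\Big)\ln d+\mathrm{const},
\qquad d=\frac{2L}{\pi n_c}\sin\frac{\pi l}{L}.
\label{eq:cft}
\end{equation}
Here $n_c$ is the number of cuts: $n_c=2$ for periodic boundary conditions (PBC) and $n_c=1$ for open boundary conditions (OBC).

In the XXZ chain at zero magnetization there is also an alternating term,
\begin{equation}
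S_\alpha^{osc}\simeq(-1)^l\,g_\alpha\Big[L\sin\frac{\pi l}{L}\Big]^{-p_\alpha},
\qquad p_\alpha^{(p)}=2p_\alpha^{(o)}=\frac{2K}{\alpha},
\label{eq:osc}
\end{equation}
where $K$ is the Luttinger parameter and the superscripts refer to PBC and OBC. It was found by Laflorencie \emph{et al.} for open chains\cite{laflorencie} and by Calabrese \emph{et al.} for general $\alpha$.\cite{ccen} Cardy and Calabrese traced it to operators located at the conical singularities of the replica geometry.\cite{unusual} Xavier and Alcaraz\cite{xa} measured the exponents with the density matrix renormalization group over a wide range of couplings, and noted that no prediction existed for the amplitudes $g_\alpha^{(p)}$ and $g_\alpha^{(o)}$.

To our knowledge this is still so for the interacting chain. The amplitudes and many subleading terms are known for the XX chain, which maps to free fermions.\cite{ccen,ce,fc,tierz} With interactions they are treated as fit parameters.\cite{fits} The same holds for the prefactor of the charged moments $\mathrm{Tr}(\rho_A^\alpha e^{2\pi izS_A^z})$, where $S_A^z$ is the magnetization of the block.\cite{charged,brc} Exact amplitudes are known for spin correlation functions,\cite{luk99,lt} but these involve only a single copy of $\rho_A$.

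In this paper we calculate $g_\alpha^{(p)}$ and $g_\alpha^{(o)}$ for the spin-1/2 chain. We write the anisotropy as $\Delta=\cos\gamma$, with $0<\gamma<\pi$, and set
\begin{equation}
\nu=\frac{\gamma}{\pi},\qquad \eta=1-\nu,\qquad K=\frac1{2\eta},\qquad
\kappa=\frac{\Gamma(\eta/2\nu)}{2\sqrt\pi\,\Gamma(1/2\nu)} .
\end{equation}
Our main result is
\begin{equation}
g_\alpha^{(p)}=\frac{2\,\pi^{2K/\alpha}}{1-\alpha}\,B_\alpha^2,\qquad
g_\alpha^{(o)}=\frac{2\,(\pi/2)^{K/\alpha}}{1-\alpha}\,B_\alpha ,
\label{eq:g}
\end{equation}
with
\begin{equation}
B_\alpha=\Big(\frac{\kappa}{\alpha}\Big)^{K/\alpha}
\exp\int_0^\infty\frac{dt}{t}\left[\frac K\alpha\,e^{-2t}
-\frac{\sinh t\,\sinh\nu t}{\sinh\eta t\,\sinh2\alpha\nu t}\right].
\label{eq:B}
\end{equation}
The integral converges for $\alpha>1$. Its continuation to $0<\alpha\le1$ is given in Sec.~\ref{sec:sol}, and the isotropic point is treated in Sec.~\ref{sec:xxx}.

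The idea of fixing an amplitude by a reflection relation is due to Fateev, Lukyanov and the Zamolodchikovs.\cite{lz,flzz} They applied it to the sine-Gordon model, taking the relation from Liouville theory and choosing its minimal solution. Here the relation is obtained on the lattice, for any $\alpha$, and the solution is selected by the behavior of the chain in a strong field. Like other calculations of exact lattice amplitudes,\cite{luk98,luk99,lt} ours uses the field-theoretical description of the chain and is not a mathematically rigorous proof. Its premises are listed in the next section.

\section{THE MODEL}

We consider the Hamiltonian
\begin{equation}
H=\sum_jH_j,\qquad H_j=s_j^xs_{j+1}^x+s_j^ys_{j+1}^y+\Delta\,s_j^zs_{j+1}^z ,
\end{equation}
with spin-1/2 operators $\vec s_j$. Its sound velocity is $v_s=\sin\gamma/(2\nu)$ and its zero-temperature susceptibility is $K/(\pi v_s)$.

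We also need open chains of $N$ sites with position-dependent inverse temperature $\beta_j$ and twist $z_j$,
\begin{equation}
Z=\mathrm{Tr}\exp\Big(-\sum_{j=1}^{N-1}\beta_jH_j+2\pi i\sum_{j=1}^Nz_js_j^z\Big).
\label{eq:Z}
\end{equation}
Bond $j$ is placed at $x=j$ and site $j$ at $x=j-\frac12$. For uniform $\beta$ and $z$ we write $\Phi(\beta,z)=\lim_{N\to\infty}N^{-1}\ln Z$, which is even in $z$.

Besides the Bethe-ansatz results quoted in Sec.~\ref{sec:sum}, we rely on three standard premises.

\emph{(a) Corner transfer matrix.} The reduced density matrix of a half-infinite chain is
\begin{equation}
\rho\propto\exp\Big(-\frac{2\pi}{v_s}\sum_{j\ge1}j\,H_j\Big).
\label{eq:ctm}
\end{equation}
This is the critical limit of Baxter's corner transfer matrix for the XYZ chain.\cite{ctm,jm} Because of integrability it holds down to the lattice scale.

\emph{(b) Long-distance description.} Where $\beta(x)$ and $z(x)$ vary slowly, $\ln Z$ has a gradient expansion with leading term $\int dx\,\Phi(\beta(x),z(x))$. Where $\beta\gg1$, the chain is a Luttinger liquid up to irrelevant operators. Seen from far away, a cut is a sum of scaling fields whose coefficients do not depend on the distant geometry.\cite{unusual,cut}

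\emph{(c) Analyticity.} These coefficients are analytic in the twist as long as perturbation theory in the irrelevant operators is free of infrared divergences. At $\Delta=0$ this is the structure of the generalized Fisher-Hartwig expansion.\cite{ce}

We now express the oscillating term through a single function. In a Luttinger liquid the twist couples linearly to the gradient of the boson field. Completing the square, a smooth stretch with $\beta\gg1$ contributes
\begin{equation}
-\frac{2\pi K}{v_s}\int dx\,\frac{z(x)^2}{\beta(x)}
\label{eq:gauss}
\end{equation}
to the twist-dependent part of $\ln Z$. The slope $\beta'(x)$ need not be small here, since the boson is uniform in the coordinate $\int dx/\beta$.

We call the chain with $\beta_j=2\pi\alpha j/v_s$ and $z_j=z$ a \emph{wedge}. By Eq.~(\ref{eq:ctm}) it describes $\mathrm{Tr}(\rho^\alpha e^{2\pi izS^z})$ near a cut. By Eq.~(\ref{eq:gauss}), its part $0<x<X$ with $X\gg1$ contributes to $Z$, relative to $z=0$, a factor
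\begin{equation}
b_\alpha(z)\,X^{-Kz^2/\alpha}.
\label{eq:bdef}
\end{equation}
This defines $b_\alpha(z)$. It is the coefficient of the vertex operator of winding $z$ at the tip of a cone of angle $2\pi\alpha$. We have $b_\alpha(0)=1$, and spin reversal gives $b_\alpha(-z)=b_\alpha(z)$.

The umklapp operator has dimension $4K$ and changes the winding by $\pm2$. Inserted at a distance $r$ from the tip, it contributes to $b_\alpha(z)$ with weight
\begin{equation}
r^{2-4K}\,r^{K[z^2-(z-2)^2]/\alpha}\,\frac{dr}{r}
=r^{4K(z-1-\alpha\nu)/\alpha}\,\frac{dr}{r}.
\label{eq:umk}
\end{equation}
For a change of winding by $2k$ the threshold of divergence moves to $z=k+\alpha\nu$. By (c), $b_\alpha(z)$ is therefore analytic for $|\mathrm{Re}\,z|<1+\alpha\nu$.

For a finite block, CFT gives a smooth profile $\beta(x)$ away from the cuts.\cite{cut} If a length $X$ is removed next to each cut, it satisfies $(2\pi\alpha/v_s)\int dx/\beta=n_c\ln(d/X)$. Equations (\ref{eq:gauss}) and (\ref{eq:bdef}) then give the factor $[b_\alpha(z)d^{-Kz^2/\alpha}]^{n_c}$. Since the boson is compact, all windings $z+n$ contribute, and their signs are fixed by $e^{2\pi iS_A^z}=(-1)^l$. Keeping the leading term of each winding sector,
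\begin{equation}
\mathrm{Tr}\big(\rho_A^\alpha e^{2\pi izS_A^z}\big)\simeq
e^{(1-\alpha)S_\alpha^{CFT}}\sum_{n\in\mathbb Z}(-1)^{nl}
\Big[b_\alpha(z+n)\,d^{-K(z+n)^2/\alpha}\Big]^{n_c}.
\label{eq:moments}
\end{equation}
At $z=0$ the terms $n=\pm1$ give
\begin{equation}
S_\alpha^{osc}\simeq\frac{2(-1)^l}{1-\alpha}\Big[B_\alpha\,d^{-K/\alpha}\Big]^{n_c},
\qquad B_\alpha\equiv b_\alpha(1),
\label{eq:Sosc}
\end{equation}
which is Eq.~(\ref{eq:g}). It remains to calculate $b_\alpha(z)$.

\section{RESULTS}

\subsection{The reflection relation}

We start from an exact property of finite chains. Let $\beta_1,\dots,\beta_{N-1}$ be arbitrary, put $\beta_0=\beta_N=0$, and choose in Eq.~(\ref{eq:Z})
\begin{equation}
z_j=z+\frac{\sin\gamma}{4\pi}\,(\beta_j-\beta_{j-1}).
\label{eq:zj}
\end{equation}
Then
\begin{equation}
Z(z)=Z(-z).
\label{eq:even}
\end{equation}
To see this, sum by parts to get $Z(z)=\mathrm{Tr}\,[e^{-\sum_j\beta_j\tilde H_j}e^{2\pi izS^z}]$, with
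\begin{equation}
\tilde H_j=H_j-\frac{i\sin\gamma}{2}\,(s_j^z-s_{j+1}^z).
\end{equation}
Up to a constant and a factor, the $\tilde H_j$ are the Temperley-Lieb generators. Each of them commutes with the quantum group $U_q(sl_2)$, where $q+q^{-1}=2\Delta$.\cite{ps} For generic $q$ the Hilbert space splits into spin-$S$ multiplets. Thus $Z(z)$ is a linear combination, with $z$-independent coefficients, of the even functions $\sum_{m=-S}^Se^{2\pi izm}$. Roots of unity follow by continuity in $\gamma$.

We apply Eq.~(\ref{eq:even}), for small real $z$, to a smooth profile made of three pieces:
\begin{enumerate}
\item a wedge that rises to $\bar\beta=2\pi\alpha X/v_s$ at $x=X$;
\item a cap, of length of order $X$, on which $\beta\ge\bar\beta$ and which returns to $\bar\beta$;
\item a ramp that descends from $\bar\beta$ to $0$ with slope $-\epsilon$.
\end{enumerate}
We let $\epsilon\to0$ and then $X\to\infty$. The long ramp suppresses all winding sectors except $n=0$. The three pieces contribute to $\ln Z(z)-\ln Z(-z)$ as follows.

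On the wedge, Eq.~(\ref{eq:zj}) gives $z_j=z+\alpha\nu$, which lies inside the strip of analyticity. By Eq.~(\ref{eq:bdef}) the contribution is
\begin{equation}
\ln\frac{b_\alpha(\alpha\nu+z)}{b_\alpha(\alpha\nu-z)}-4K\nu z\ln X .
\end{equation}
On the cap, the part of Eq.~(\ref{eq:gauss}) that is odd in $z$ is proportional to $\int dx\,\beta'/\beta$, which vanishes.

A ramp with uniform twist $z'$ contributes an even function of $z'$, equal to $\epsilon^{-1}\int_0^{\bar\beta}d\beta\,\Phi(\beta,z')+O(1)$. Here $z'=\pm z-\epsilon\sin\gamma/4\pi$, so only the leading term survives in the difference. It gives
\begin{equation}
-\frac{\sin\gamma}{2\pi}\int_0^{\bar\beta}d\beta\,\partial_z\Phi(\beta,z).
\end{equation}

By Eq.~(\ref{eq:even}) the three contributions add up to zero. Hence
\begin{equation}
b_\alpha(\alpha\nu+z)=R(z)\,b_\alpha(\alpha\nu-z),
\label{eq:refl}
\end{equation}
where
\begin{equation}
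\ln R(z)=\lim_{\bar\beta\to\infty}\left[\frac{\sin\gamma}{2\pi}\int_0^{\bar\beta}d\beta\,\partial_z\Phi(\beta,z)
+4K\nu z\ln\frac{v_s\bar\beta}{2\pi\alpha}\right].
\label{eq:Rdef}
\end{equation}
The factor $R$ involves only the thermodynamics of the homogeneous chain.

\subsection{The reflection factor}
\label{sec:sum}

The function $\Phi$ is given by the nonlinear integral equation of Kl\"umper and of Destri and de Vega.\cite{nlie} In our normalization,
\begin{align}
\varphi(\theta)&=-\frac{v_s\beta}{\sinh\theta}+2\pi Kz
+2\,\mathrm{Im}\int d\theta'\,G(\theta-\theta')\,\mathcal L(\theta'),
\qquad \mathcal L=\ln(1+e^{i\varphi}),\label{eq:nlie}\\
\Phi&=-\beta e_\infty-\frac1\pi\,\mathrm{Im}\int d\theta\,\frac{\mathcal L(\theta)}{\sinh\theta}.
\label{eq:Phi}
\end{align}
The integrals run slightly above the real axis, and $e_\infty$ is the ground-state energy per site. The kernel is even, with Fourier transform
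\begin{equation}
\hat G(\omega)=\frac{\sinh[\pi(\eta-\nu)\omega/2\nu]}{2\cosh(\pi\omega/2)\,\sinh(\pi\eta\omega/2\nu)}
=1-K+O(\omega^2).
\end{equation}
Both at $\beta=0$ and for $\theta\to\pm\infty$ one has $\varphi=2\,\mathrm{Im}\,\mathcal L=2\pi z$.

The integrand of Eq.~(\ref{eq:Rdef}) is a total derivative. Since $\mathcal L$ is a function of $\varphi$, we have $\partial_z\mathcal L\,\partial_\beta\varphi=\partial_\beta\mathcal L\,\partial_z\varphi$. Apply $2\,\mathrm{Im}\int d\theta$ to this identity and insert the derivatives of Eq.~(\ref{eq:nlie}). The double integrals on the two sides are equal because $G$ is even. With Eq.~(\ref{eq:Phi}), what remains is
\begin{equation}
v_s\,\partial_z\Phi=2K\,\mathrm{Im}\int d\theta\,\partial_\beta\mathcal L .
\end{equation}
Integration over $\beta$ gives
\begin{equation}
\frac{\sin\gamma}{2\pi}\int_0^{\bar\beta}d\beta\,\partial_z\Phi
=\frac{\nu K}{\pi}\int d\theta\,\big[2\,\mathrm{Im}\,\mathcal L-2\pi z\big]_{\beta=\bar\beta}.
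\label{eq:total}
\end{equation}

For large $\bar\beta$, $\mathcal L$ is negligible between two kinks located at $\theta=\pm\ln(2v_s\bar\beta)$. They are exchanged by the symmetry $\varphi(-\theta,-z)=-\varphi(\theta,z)$. In the variable $u=\theta+\ln(2v_s\bar\beta)$ the left kink obeys
\begin{equation}
\varphi(u)=e^u+2\pi Kz+(G*\mathcal Q)(u),\qquad \mathcal Q(u)=2\,\mathrm{Im}\,\mathcal L(u+i0).
\label{eq:kink}
\end{equation}
Define $I(z)=\int du\,[\mathcal Q(u)-2\pi z\,\Theta(-u)]$, with $\Theta$ the step function. Moving the contour off the real axis changes $I$ only by a multiple of $\ln(2\cos\pi z)$, which is even in $z$. The last integral in Eq.~(\ref{eq:total}) is therefore $I(z)-I(-z)-4\pi z\ln(2v_s\bar\beta)+o(1)$, and
\begin{equation}
\ln R(z)=\frac{\nu K}{\pi}\big[I(z)-I(-z)\big]-4K\nu z\ln(4\pi\alpha).
\label{eq:RI}
\end{equation}

Next we express $I$ through the roots $u_n$, defined by $\varphi(u_n)=(2n-1)\pi$ for $n\ge1$. If $\mathcal N(u)$ counts the roots below $u$, then $\mathcal Q=\varphi-2\pi\mathcal N$, so that
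\[
2\pi\mathcal N=e^u+2\pi Kz+G*\mathcal Q-\mathcal Q .
\]
We apply $\int du\,e^{-\sigma u}$, continuing the integrals over the two half-lines separately in $\sigma$. The first two terms on the right drop out, and the transform of $\mathcal Q$ is $-2\pi z/\sigma+I+O(\sigma)$. Thus
\begin{equation}
\zeta(\sigma)\equiv\sum_ne^{-\sigma u_n}=Kz-\frac{K}{2\pi}\,I(z)\,\sigma+O(\sigma^2).
\label{eq:zeta}
\end{equation}

The roots are known from the correspondence between integrable models and differential equations.\cite{blz,dt} Let $E_n$ be the eigenvalues of
\begin{equation}
-\psi''+\Big(\xi^{2\nu/\eta}+\frac{\mu^2-1/4}{\xi^2}\Big)\psi=E\psi,\qquad \mu=-\frac z\eta,
\label{eq:ode}
\end{equation}
on the half-line, with $\psi\simeq\xi^{1/2+\mu}$ as $\xi\to0$. Equation (\ref{eq:kink}) coincides with Eq.~(2.32) of Ref.~\onlinecite{dt}, which gives
\begin{equation}
e^{u_n}=2\pi\eta\kappa\,E_n^{1/2\nu}.
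\label{eq:uE}
\end{equation}
That reference treats $\nu>1/2$ and $\mu>0$. Since Eq.~(\ref{eq:kink}) depends analytically on $\nu$ and $z$, we extend the resulting value of $I$, as usual, to $0<\nu<1$ and to small $z$ of either sign.

Let $D(E)$ be the coefficient of the growing exponential in $\psi$ as $\xi\to\infty$. Its zeros are the $E_n$. At $E=0$ the solution is a modified Bessel function,
\[
\psi=\Gamma(1+\mu\eta)\,(2/\eta)^{\mu\eta}\sqrt\xi\;\mathrm I_{\mu\eta}(\eta\,\xi^{1/\eta}).
\]
At $E=-k^2\to-\infty$ it is $\Gamma(1+\mu)(2/k)^\mu\sqrt\xi\,\mathrm I_\mu(k\xi)$ for small $\xi$, and this matches the growing WKB solution once $k\xi\gg1$. Comparing the two cases,
\begin{equation}
\frac{D(-k^2)}{D(0)}\simeq\sqrt\eta\;\frac{\Gamma(1+\mu)}{\Gamma(1+\mu\eta)}
\Big(\frac2k\Big)^{\mu}\Big(\frac\eta2\Big)^{\mu\eta}\exp\big(\mathrm{const}\times k^{1/\nu}\big).
\label{eq:D}
\end{equation}
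The constant term in the large-$k$ expansion of $\ln[D(-k^2)/D(0)]$ is the derivative of $\sum_nE_n^{-\sigma}$ at $\sigma=0$.\cite{voros} Equations (\ref{eq:zeta}), (\ref{eq:uE}) and (\ref{eq:D}) then yield
\begin{equation}
\frac{\nu K}{\pi}I(z)=-2\nu\zeta'(0)
=\ln\frac{\Gamma(1-z)}{\Gamma(1-z/\eta)}+\frac{\nu z}{\eta}\ln(4\pi\eta\kappa)+\Big(z-\frac12\Big)\ln\eta .
\end{equation}
Inserting this in Eq.~(\ref{eq:RI}), we obtain
\begin{equation}
R(z)=\eta^{2z/\eta}\Big(\frac\kappa\alpha\Big)^{2\nu z/\eta}\,
\frac{\Gamma(1+z/\eta)\,\Gamma(1-z)}{\Gamma(1-z/\eta)\,\Gamma(1+z)} .
\label{eq:R}
\end{equation}
This has the form of a Liouville reflection amplitude. Such amplitudes are known to appear in products over the Bethe roots of the XXZ chain.\cite{kl}

\subsection{The amplitudes for $-1<\Delta<1$}
\label{sec:sol}

Malmst\'en's integral for $\ln\Gamma$ turns Eq.~(\ref{eq:R}) into
\begin{equation}
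\ln R(z)=4K\nu z\ln\frac\kappa\alpha+\int_0^\infty\frac{dt}{t}
\left[4K\nu z\,e^{-2t}-\frac{\sinh\nu t\,\sinh2zt}{\sinh t\,\sinh\eta t}\right].
\label{eq:Rint}
\end{equation}
We now show that
\begin{equation}
b_\alpha(z)=\Big(\frac\kappa\alpha\Big)^{Kz^2/\alpha}\exp\int_0^\infty\frac{dt}{t}
\left[\frac{Kz^2}{\alpha}e^{-2t}-\frac{\sinh\nu t\,\sinh^2zt}{\sinh t\,\sinh\eta t\,\sinh2\alpha\nu t}\right].
\label{eq:b}
\end{equation}

Call the right-hand side $b^*(z)$. It is even, equals 1 at $z=0$, and is analytic and nonzero for $|\mathrm{Re}\,z|<\eta+\alpha\nu$. It satisfies Eq.~(\ref{eq:refl}), because
\[
\sinh^2[(\alpha\nu+z)t]-\sinh^2[(\alpha\nu-z)t]=\sinh2\alpha\nu t\,\sinh2zt .
\]
The ratio $P=b_\alpha/b^*$ therefore obeys $P(z+\alpha\nu)=P(z-\alpha\nu)$ and extends to an entire periodic function. Every nonconstant Fourier mode of such a function grows exponentially in one imaginary direction. So $P\equiv1$ follows once we show that $\ln|P|=o(|\mathrm{Im}\,z|)$ for bounded $\mathrm{Re}\,z$.

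Take first $z=iy$ with $|y|$ large. The twist is then a real magnetic field of strength $v_s|y|/(\alpha x)$. It exceeds the saturation field $1+\Delta$ for $x<x_0$, where $x_0=v_s|y|/[\alpha(1+\Delta)]$. The tip of the wedge is thus frozen, and elsewhere the couplings vary on scales of at least $x_0$. By (b), the leading approximation to $\ln b_\alpha$ is the local expression
\begin{equation}
\ln b^{loc}(z)=\lim_{X\to\infty}\left\{\frac{v_s}{2\pi\alpha}\int_0^{\bar\beta}d\beta\,
[\Phi(\beta,z)-\Phi(\beta,0)]+\frac{Kz^2}{\alpha}\ln X\right\}.
\label{eq:loc}
\end{equation}
We estimate its error region by region.
\begin{enumerate}
\item For $x<x_0$ the state is fully polarized, and the sums over sites and bonds equal the corresponding integrals. No end term proportional to $|y|$ arises, since the sites $1,\dots,j$ fill exactly the interval $[0,j]$.
\item Near $x_0$ the flipped spins are dilute fermions in a linear potential. The local approximation fails in a layer of width $x_0^{1/3}$, which holds $O(1)$ particles of energy $O(x_0^{-2/3})$. As $\beta\sim x_0$, the error is at most $O(|y|^{1/3})$.
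\item Beyond this layer, first-order gradient terms are forbidden by reflection symmetry. The second-order terms, of size $\int dx\,\beta/x^2$, and the thermal phonons each give $O(1)$ per unit of $\ln x$. The same is true of the reference wedge with $z=0$, and the two cancel for $x\gg x_0$. The net error is $O(\ln|y|)$.
\end{enumerate}
Hence $\ln b_\alpha(iy)=\ln b^{loc}(iy)+O(|y|^{1/3})$.

Comparison of Eqs.~(\ref{eq:Rdef}) and (\ref{eq:loc}) gives $\partial_z\ln b^{loc}=(2\alpha\nu)^{-1}\ln R$. This holds along the whole imaginary axis, because the free energy is analytic in a real field. By Eq.~(\ref{eq:Rint}), $b^{loc}$ is then $b^*$ with $\sinh2\alpha\nu t$ replaced by $2\alpha\nu t$. Consequently
\begin{equation}
\ln\frac{b^*(iy)}{b^{loc}(iy)}=\int_0^\infty\frac{dt}{t}\,\frac{\sinh\nu t\,\sin^2yt}{\sinh t\,\sinh\eta t}
\left[\frac1{\sinh2\alpha\nu t}-\frac1{2\alpha\nu t}\right]=O(\ln|y|).
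\end{equation}

Now add a bounded real part $z'$ to $z$. This is an imaginary field, weaker than the real one by a factor of order $1/|y|$. To first order it changes only the phase of $b_\alpha$. The second order is Eq.~(\ref{eq:gauss}) with the local value of $K/v_s$, whose singularity $(x-x_0)^{-1/2}$ is integrable. It changes $\ln b_\alpha$ by $O(\ln|y|)$, and higher orders carry further powers of $1/|y|$. The change of $\ln|b^*|$ is also $O(\ln|y|)$, since
\[
\mathrm{Re}\,\sinh^2[(z'+iy)t]-\sinh^2(iyt)=\sinh^2(z't)\cos2yt .
\]
Altogether $\ln|P|=O(|y|^{1/3})$, so $P\equiv1$. This establishes Eq.~(\ref{eq:b}), and setting $z=1$ gives Eq.~(\ref{eq:B}).

Outside the strip of convergence one iterates Eq.~(\ref{eq:refl}) in the form
\begin{equation}
b_\alpha(z)=R(z-\alpha\nu)\,b_\alpha(z-2\alpha\nu).
\label{eq:cont}
\end{equation}
This gives $B_\alpha$ for $0<\alpha\le1$ in finitely many steps, as well as the higher terms of Eq.~(\ref{eq:moments}). Since $R(\eta)=0$, the amplitude $B_\alpha$ vanishes at $\alpha=1,\frac13,\frac15,\dots$ for every anisotropy.

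The von Neumann limit needs the behavior near $\alpha=z=1$. At large $t$ the hyperbolic ratio in Eq.~(\ref{eq:b}) behaves as $e^{-2(\eta+\alpha\nu-z)t}$. Separating this term gives
\begin{equation}
b_\alpha(z)\simeq C\,[\,1-z+\nu(\alpha-1)\,],
\label{eq:zero}
\end{equation}
where $C>0$ and
\begin{equation}
C^2=\kappa^{1/\eta}\exp\int_0^\infty\frac{dt}{t}
\left[\frac{\sinh(2\eta-1)t}{\sinh\eta t\,\cosh\nu t}-\frac{2\eta-1}{\eta}\,e^{-2t}\right].
\label{eq:C}
\end{equation}
Equation (\ref{eq:g}) then yields
\begin{equation}
g_1^{(p)}=0,\qquad g_1^{(o)}=-2\nu\,(\pi/2)^K\,C .
\end{equation}
The leading oscillation of the von Neumann entropy thus survives only in open chains, as observed numerically.\cite{laflorencie,ccen,xa}

\subsection{Comparison with known results}

None of the following four results was used above.

\emph{Free fermions.} At $\Delta=0$ we have $\nu=\eta=\kappa=\frac12$, and the hyperbolic ratio in Eq.~(\ref{eq:B}) is $\sinh t/\sinh\alpha t$. The integral gives
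\begin{equation}
B_\alpha=2^{-1/\alpha}\,\frac{\Gamma(\frac12+\frac1{2\alpha})}{\Gamma(\frac12-\frac1{2\alpha})}.
\end{equation}
With Eq.~(\ref{eq:Sosc}) this is the result of Refs.~\onlinecite{ccen} and \onlinecite{ce} for PBC and of Ref.~\onlinecite{fc} for OBC.

\emph{Spin correlations.} At $\alpha=1$, Eq.~(\ref{eq:moments}) generates the moments of $S_A^z$. For PBC and $L\to\infty$, Eq.~(\ref{eq:zero}) shows that $\langle(S_A^z)^2\rangle$ contains the term $-(-1)^lC^2l^{-2K}/\pi^2$. The correlation function $\langle s_0^zs_l^z\rangle$ is half the second difference of this variance, so its alternating part is
\begin{equation}
\langle s_0^zs_l^z\rangle_{alt}\simeq\frac{2C^2}{\pi^2}\,\frac{(-1)^l}{l^{2K}} .
\end{equation}
With Eq.~(\ref{eq:C}) this is Lukyanov's amplitude for all $\Delta$.\cite{luk99,lt}

\emph{The umklapp coupling.} Write the umklapp term as $v_s\lambda_1\int dx\,(V_2+V_{-2})/4\pi$, where $V_{\pm2}$ are the CFT-normalized operators of winding $\pm2$. On the cone they have matrix elements $(\alpha r)^{-4K}$, and the area element is $2\pi\alpha r\,dr$. The divergence of the integral (\ref{eq:umk}) at $z=1+\alpha\nu$ then requires
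\begin{equation}
R(z)\simeq\frac{\eta\,\lambda_1\,\alpha^{2-4K}}{4(z-1)}\qquad(z\to1).
\end{equation}
Equation (\ref{eq:R}) has this pole, with this dependence on $\alpha$. Its residue gives
\begin{equation}
\lambda_1=-\frac{4\,\Gamma(1/\eta)}{\Gamma(1-1/\eta)}\,(\eta\kappa)^{2/\eta-2},
\end{equation}
which is the exact coupling,\cite{luk98} as given in Eq.~(2.41) of Ref.~\onlinecite{lt}.

\emph{The purity at $\Delta=1/2$.} This tests the oscillation amplitude itself in an interacting chain. Here $K=3/4$ and $\kappa=1/\pi$. For $\alpha=2$ the hyperbolic ratio in Eq.~(\ref{eq:B}) equals $\sum_{n\ge1}a_ne^{-2nt/3}$, with $2a_n=(-1)^{n+1}n+\sin(\pi n/2)$. The integral is the Abel sum $\sum_na_n\ln n-\frac38\ln3$, and we find
\begin{equation}
2B_2^2=\frac{2^{7/3}\,e^{1/4}}{(6\pi)^{3/4}A_G^3}\,\frac{\Gamma(3/4)}{\Gamma(1/4)}=0.1146\ldots,
\label{eq:half}
\end{equation}
where $A_G=1.28243\ldots$ is Glaisher's constant. For a block in the infinite chain the prediction is
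\begin{equation}
l^{1/4}\,\mathrm{Tr}\,\rho_A^2\simeq c_2\big[1+(-1)^l\,2B_2^2\,l^{-3/4}\big].
\label{eq:purity}
\end{equation}
The left-hand side is known exactly for $l\le6$.\cite{ss,ncc} Two consecutive values of $l$ determine $c_2$ and an estimate of $2B_2^2$. The estimates in Table~\ref{tab} fall alternately below and above Eq.~(\ref{eq:half}), with decreasing deviations. The last three are within one percent of it.

\begin{table}[h]
\begin{tabular}{cccccc}
\hline
$l$ & 2 & 3 & 4 & 5 & 6\\
\hline
$\mathrm{Tr}\,\rho_A^2$ & 0.507813 & 0.409958 & 0.418322 & 0.367356 & 0.374443\\
$2B_2^2$ from $l-1$ and $l$ & & 0.1099 & 0.1156 & 0.1139 & 0.1152\\
\hline
\end{tabular}
\caption{\label{tab}Exact purities at $\Delta=1/2$, taken from Ref.~\onlinecite{ncc} (where this point is called $\Delta=-1/2$), and the estimates that follow from Eq.~(\ref{eq:purity}). The predicted limit is $0.1146$.}
\end{table}

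\subsection{The isotropic point $\Delta=1$}
\label{sec:xxx}

At $\Delta=1$ the umklapp operator is marginal and the power law acquires a logarithmic factor. We find its coefficient by the matching method that Affleck and Lukyanov used for spin correlations.\cite{affleck,luk98}

For $\nu\ll1$ and $\ell=\ln d\gg1$, the marginal couplings run as $g_\parallel=2\nu\coth2\nu\ell$ and $g_\perp=2\nu/\sinh2\nu\ell$. The even combination of the windings $\pm1$ is the dimerization operator, whose running dimension is $\frac12+\frac14g_\parallel+\frac12g_\perp$.\cite{gs} A cone is conformal to a cylinder of circumference $2\pi\alpha$, so to this order the dimension at the tip is divided by $\alpha$. Integrating over $\ell$, the factor $B_\alpha d^{-K/\alpha}$ in Eq.~(\ref{eq:Sosc}) is replaced by
\begin{equation}
\tilde B_\alpha\,d^{-1/2\alpha}
\Big(\frac{\sinh2\nu\ell}{2\nu}\Big)^{-1/4\alpha}\Big(\frac{\tanh\nu\ell}{\nu}\Big)^{-1/2\alpha}.
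\label{eq:rg}
\end{equation}
The constant $\tilde B_\alpha$ has a finite limit as $\nu\to0$, because the entropy of a finite chain is continuous in $\Delta$. For $\nu\ell\gg1$ the pure power law must be recovered, which requires $B_\alpha\simeq\tilde B_\alpha(4\nu^3)^{1/4\alpha}$.

On the other hand, as $\nu\to0$ we have $\kappa\simeq\sqrt{\nu/2\pi}$, and $\sinh t/\sinh\eta t$ can be replaced by $e^{\nu t}$ in Eq.~(\ref{eq:B}). Malmst\'en's integral then gives
\begin{equation}
B_\alpha\simeq\frac{\sqrt\pi}{\Gamma(\frac12-\frac1{2\alpha})}\Big(\frac{2\nu^3}{\pi}\Big)^{1/4\alpha}.
\end{equation}
The power of $\nu$ is the required one, which is a further check, and the prefactor fixes $\tilde B_\alpha$. Setting $\nu=0$ in Eq.~(\ref{eq:rg}), we obtain for the Heisenberg chain
\begin{equation}
S_\alpha^{osc}\simeq\frac{2(-1)^l}{1-\alpha}
\left[\frac{\sqrt\pi}{\Gamma(\frac12-\frac1{2\alpha})}\,
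\big(2\pi\,d^{\,2}\ln^3d\big)^{-1/4\alpha}\right]^{n_c}.
\label{eq:xxx}
\end{equation}
The relative corrections decay only logarithmically. For the von Neumann entropy of the open chain this becomes
\begin{equation}
S_1^{osc}\simeq-\Big(\frac\pi2\Big)^{1/4}\frac{(-1)^l}{d^{1/2}(\ln d)^{3/4}} .
\end{equation}

\section{DISCUSSION}

We have determined the leading parity oscillation of the R\'enyi entropies of the critical spin-1/2 XXZ chain at zero field, with no adjustable parameter. Equations (\ref{eq:g}) and (\ref{eq:B}) cover $-1<\Delta<1$ with both boundary conditions, and Eq.~(\ref{eq:xxx}) covers $\Delta=1$. Equations (\ref{eq:moments}) and (\ref{eq:b}) also give the charged moments relative to the neutral one. At $\alpha=1$ they give the full counting statistics of the block magnetization, prefactor included.

These results bear on two numerical observations of Xavier and Alcaraz.\cite{xa} The first is that the amplitudes depend only weakly on the anisotropy. Indeed, the coefficient $2B_2^2$ in Eq.~(\ref{eq:Sosc}) is $0.1142$ at $\Delta=0$ and $0.1146$ at $\Delta=1/2$, although $K$ drops by a quarter. The second is that the exponents fitted near $\Delta=1$ exceed $2K/\alpha$. Equation (\ref{eq:rg}) gives the effective exponent $p_\alpha^{(p)}=(1+g_\parallel/2+g_\perp)/\alpha$, which approaches its limit from above.

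The calculation does not cover nonzero magnetization, where the lattice form (\ref{eq:ctm}) is not available. Nor does it cover the Heisenberg chains with $s>1/2$ studied in Ref.~\onlinecite{xa}, which are not integrable. The amplitudes in these cases remain unknown. The integrable spin-$s$ chains have both a corner transfer matrix and a quantum-group symmetry, and are natural candidates for the same method.

\begin{thebibliography}{99}

\bibitem{cft} C.~Holzhey, F.~Larsen, and F.~Wilczek, Nucl. Phys. B \textbf{424}, 443 (1994); G.~Vidal, J.~I.~Latorre, E.~Rico, and A.~Kitaev, Phys. Rev. Lett. \textbf{90}, 227902 (2003); P.~Calabrese and J.~Cardy, J. Stat. Mech. (2004) P06002.

\bibitem{laflorencie} N.~Laflorencie, E.~S.~S{\o}rensen, M.-S.~Chang, and I.~Affleck, Phys. Rev. Lett. \textbf{96}, 100603 (2006).

\bibitem{ccen} P.~Calabrese, M.~Campostrini, F.~Essler, and B.~Nienhuis, Phys. Rev. Lett. \textbf{104}, 095701 (2010).

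\bibitem{unusual} J.~Cardy and P.~Calabrese, J. Stat. Mech. (2010) P04023.

\bibitem{xa} J.~C.~Xavier and F.~C.~Alcaraz, Phys. Rev. B \textbf{83}, 214425 (2011), arXiv:1103.2103.

\bibitem{ce} P.~Calabrese and F.~H.~L.~Essler, J. Stat. Mech. (2010) P08029.

\bibitem{fc} M.~Fagotti and P.~Calabrese, J. Stat. Mech. (2011) P01017.

\bibitem{tierz} M.~Tierz, arXiv:2604.05356.

\bibitem{fits} See, for example, J.~C.~Xavier and F.~C.~Alcaraz, Phys. Rev. B \textbf{85}, 024418 (2012); J.~D'Emidio, M.~S.~Block, and R.~K.~Kaul, Phys. Rev. B \textbf{92}, 054411 (2015).

\bibitem{charged} M.~Goldstein and E.~Sela, Phys. Rev. Lett. \textbf{120}, 200602 (2018); J.~C.~Xavier, F.~C.~Alcaraz, and G.~Sierra, Phys. Rev. B \textbf{98}, 041106 (2018).

\bibitem{brc} R.~Bonsignori, P.~Ruggiero, and P.~Calabrese, J. Phys. A \textbf{52}, 475302 (2019).

\bibitem{luk99} S.~Lukyanov, Phys. Rev. B \textbf{59}, 11163 (1999).

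\bibitem{lt} S.~Lukyanov and V.~Terras, Nucl. Phys. B \textbf{654}, 323 (2003), arXiv:hep-th/0206093.

\bibitem{lz} S.~Lukyanov and A.~Zamolodchikov, Nucl. Phys. B \textbf{493}, 571 (1997).

\bibitem{flzz} V.~Fateev, S.~Lukyanov, A.~Zamolodchikov, and Al.~Zamolodchikov, Phys. Lett. B \textbf{406}, 83 (1997); Nucl. Phys. B \textbf{516}, 652 (1998).

\bibitem{luk98} S.~Lukyanov, Nucl. Phys. B \textbf{522}, 533 (1998).

\bibitem{ctm} R.~J.~Baxter, \emph{Exactly Solved Models in Statistical Mechanics} (Academic Press, London, 1982), Chap.~13; I.~Peschel, M.~Kaulke, and \"O.~Legeza, Ann. Phys. (Leipzig) \textbf{8}, 153 (1999); E.~Ercolessi, S.~Evangelisti, and F.~Ravanini, Phys. Lett. A \textbf{374}, 2101 (2010).

\bibitem{jm} M.~Jimbo and T.~Miwa, J. Phys. A \textbf{29}, 2923 (1996).

\bibitem{cut} K.~Ohmori and Y.~Tachikawa, J. Stat. Mech. (2015) P04010; J.~Cardy and E.~Tonni, J. Stat. Mech. (2016) 123103.

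\bibitem{ps} V.~Pasquier and H.~Saleur, Nucl. Phys. B \textbf{330}, 523 (1990).

\bibitem{nlie} A.~Kl\"umper, Z. Phys. B \textbf{91}, 507 (1993); C.~Destri and H.~J.~de~Vega, Nucl. Phys. B \textbf{438}, 413 (1995), arXiv:hep-th/9407117.

\bibitem{blz} V.~V.~Bazhanov, S.~L.~Lukyanov, and A.~B.~Zamolodchikov, J. Stat. Phys. \textbf{102}, 567 (2001).

\bibitem{dt} P.~Dorey and R.~Tateo, Nucl. Phys. B \textbf{563}, 573 (1999), arXiv:hep-th/9906219.

\bibitem{voros} A.~Voros, Commun. Math. Phys. \textbf{110}, 439 (1987).

\bibitem{kl} G.~A.~Kotousov and S.~L.~Lukyanov, Nucl. Phys. B \textbf{947}, 114748 (2019).

\bibitem{ss} J.~Sato and M.~Shiroishi, J. Phys. A \textbf{40}, 8739 (2007).

\bibitem{ncc} B.~Nienhuis, M.~Campostrini, and P.~Calabrese, J. Stat. Mech. (2009) P02063, arXiv:0808.2741.

\bibitem{affleck} I.~Affleck, J. Phys. A \textbf{31}, 4573 (1998).

\bibitem{gs} T.~Giamarchi and H.~J.~Schulz, Phys. Rev. B \textbf{39}, 4620 (1989).

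\end{thebibliography}

\end{document}
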